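# Maximal resonant di-Higgs rates in models with doublets and singlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive tree-level upper limits on resonant di-Higgs production for any number of scalar doublets and singlets, with arbitrary spectrum. Let $s=\sqrt{1-\kappa_V^2}$ measure the deviation of the Higgs coupling to $W$ and $Z$. In singlet extensions the rate is at most of order $s^2$. I show that the general maximum is linear in $s$, and determine its coefficient exactly. An explicit model that respects vacuum stability and perturbative unitarity exceeds the ceiling of all singlet extensions by a factor that grows as $1/s$.

## 1. Introduction

The 125 GeV scalar $h$ found at the LHC [1] couples to gauge bosons and fermions much as the Standard Model (SM) predicts. Its potential is far less well tested. The main probe is pair production, with a SM cross section of about 31 fb at 13 TeV. A heavier scalar $H$ can raise this rate through $gg\to H\to hh$. How large can the signal remain as the couplings of $h$ approach their SM values?

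Reference [2] gives the maximal rates in the $\mathbb Z_2$-symmetric singlet extension. It also reviews those of [3] for the two-Higgs-doublet model (2HDM) and its singlet extension, the N2HDM. Maxima are now available for the general real singlet [4], for two singlets [5] and for a range of doublet models [6]. They are obtained numerically, one model at a time.

The $Hhh$ coupling is proportional to the mixing angle in the singlet model [4] and in the 2HDM [7]. It also vanishes at alignment for two doublets and a singlet [8]. With the dimension-five operator $S(\Phi^\dagger\Phi)^2$, in contrast, it need not vanish at all [9, 10]. I am not aware of an earlier bound that is uniform in the field content and the spectrum. Here I derive one, and show that renormalizable models lie between these two behaviours: the largest coupling scales as the square root of the mixing angle.

## 2. Resonant rates in extended scalar sectors

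I work at tree level and, as in [2], use the narrow width approximation. Let $H$ have mass $m>2m_h$, write $V\supset\frac12 g\,Hh^2$, and set
$$\kappa_V=c=\cos\theta\ge0,\qquad s=\sin\theta\ge 0 .$$
I make two assumptions.

* **Stability.** The potential is renormalizable, and the electroweak vacuum is a global minimum.
* **Perturbativity.** Its quartic part obeys $V_4(x)\le\frac b4|x|^4$, where $x$ collects all canonically normalized real scalar fields.

The second condition is basis independent. Perturbative unitarity [11] implies it with $b=8\pi/3$, because the high-energy $s$-wave amplitude for $xx\to xx$ is $-3V_4(x)/4\pi$ when $|x|=1$. I define
$$\Lambda=v\sqrt{2b},$$
which is 1007 GeV for $b=8\pi/3$, and I take $\Lambda\ge2m_h$.

For the rate, I assume $m>2m_t$ and production through the top loop, with a scalar top coupling $\kappa_t^H$ relative to the SM. The relevant widths are
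$$\Gamma_{hh}=\frac{g^2\beta_h}{32\pi m},\qquad \Gamma^{\rm SM}_{tt}=\frac{3m_t^2m\beta_t^3}{8\pi v^2},\qquad \beta_i=\sqrt{1-4m_i^2/m^2}.$$
The total width is at least $(\kappa_t^H)^2\Gamma^{\rm SM}_{tt}$. For every value of $\kappa_t^H$, therefore,
$$Y\equiv\frac{\sigma(gg\to H\to hh)}{\sigma_{\rm SM}(m)}=(\kappa_t^H)^2\,\frac{\Gamma_{hh}}{\Gamma_{\rm tot}}\le\frac{v^2g^2\,\beta_h}{12\,m_t^2m^2\beta_t^3}.\tag{1}$$
Here $\sigma_{\rm SM}(m)$ is the cross section for a SM-like Higgs boson of mass $m$.

The simplest case is one doublet with any number of singlets. Orthogonality of the mixing matrix gives $|\kappa_t^H|\le s$, so
$$Y\le s^2.\tag{2}$$
All singlet maxima of [2, 4, 5] lie below this ceiling. For larger sectors the result is as follows.

**Theorem.**

(a) For arbitrary scalar multiplets,
$$v|g|\le\Lambda(m+2m_h).\tag{3}$$

(b) For any number of doublets and singlets, and $s\le\frac12$,
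$$v|g|\le5\Lambda^2\sqrt s+(3m^2+7\Lambda m+26\Lambda^2)\,s.\tag{4}$$
If no scalar is heavier than $\bar M$, then also
$$v|g|\le2\Lambda m_h+m\Big(\sqrt{m_h^2+s^2\bar M^2}+2\theta\Lambda\Big).\tag{5}$$

(c) For any number of doublets and singlets, as $s\to0$,
$$v^2g^2\le C\,s+O(s^{5/4}),\qquad C=16\,\Lambda^2m_h\sqrt{\Lambda^2-m_h^2}.\tag{6}$$
The error term depends only on $m$, $m_h$ and $\Lambda$.

(d) The constant $C$ is optimal. The supremum of the rate over all doublet–singlet models with given $s$, $m$ and $b$ satisfies
$$\lim_{s\to0}\frac{Y_{\max}}{s}=\frac43\,\frac{\Lambda^2m_h\sqrt{\Lambda^2-m_h^2}}{m_t^2\,m^2}\,\frac{\beta_h}{\beta_t^3}.\tag{7}$$

Part (a) is proved in section 3, parts (b) and (c) in section 4, and part (d) in section 5.

## 3. Trilinear couplings in a stable vacuum

That stability limits cubic couplings in terms of masses is familiar from supersymmetry [12]. I need a general version of this idea.

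Normalize $V$ to vanish in the vacuum. Let $\mathcal M$, $T$ and $Q$ be its second, third and fourth derivative tensors there. Let $h$ and $e$ be the unit eigenvectors of $\mathcal M$ that describe the two scalars, so that $g=T(h,h,e)$. Define
$$\mu(x)=\sqrt{\mathcal M(x,x)},\qquad L(x)=\tfrac13v^2Q(x,x,x,x)=8v^2V_4(x).$$
Then $\mu$ is a seminorm, and $0\le L(x)\le\Lambda^2|x|^4$.

I use three classical results.

* **Hilbert [13].** A non-negative polynomial of degree at most four in two variables is a sum of squares of polynomials of degree at most two.
* **Bernstein–Szegő [14].** If a real trigonometric polynomial $f$ of degree at most $p$ satisfies $f_-\le f\le f_+$, then $f'^2\le p^2(f-f_-)(f_+-f)$.
* **Banach [15].** A symmetric multilinear form on a Euclidean space attains its norm on equal arguments. Hence $v^2|Q(x_1,x_2,x_3,x_4)|\le3\Lambda^2\prod_i|x_i|$.

**Lemma.** For all $x,y$,
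$$v|T(x,x,y)|\le\sqrt{L(x)}\,\mu(y)+2\Lambda|x||y|\,\mu(x).\tag{8}$$
If $|x|,|z|\le1$, then
$$v|T(x,z,y)|\le\Lambda\mu(y)+\sqrt2\,\Lambda|y|\,\big[\mu(x)+\mu(z)\big].\tag{9}$$

*Proof.* Restrict $V$ to the plane through the vacuum spanned by $x$ and $y$. By Hilbert's theorem,
$$V(\xi)=\tfrac12\big|J\xi+\tfrac12K(\xi,\xi)\big|^2,$$
with $J$ linear and $K$ symmetric bilinear, both vector valued. There is no constant term because $V(0)=0$. Comparing orders gives $\mu(\xi)=|J\xi|$, $L(\xi)=v^2|K(\xi,\xi)|^2$ and
$$T(x,x,y)=Jy\cdot K(x,x)+2\,Jx\cdot K(x,y).\tag{10}$$
For unit vectors, the identity $4K(x,y)=K(x+y,x+y)-K(x-y,x-y)$ gives $v|K(x,y)|\le\Lambda$. Inequality (8) follows.

For (9), apply (8) to both terms of
$$4T(x,z,y)=T(x+z,x+z,y)-T(x-z,x-z,y).$$
Then use the Cauchy–Schwarz inequality with $\sum_\pm|x\pm z|^2\le4$ and $\sum_\pm\mu(x\pm z)^2=2\mu(x)^2+2\mu(z)^2$. ∎

Setting $x=h$ and $y=e$ in (8) gives
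$$v|g|\le m\sqrt{L(h)}+2\Lambda m_h,\tag{11}$$
which proves (a).

## 4. Doublet–singlet sectors close to alignment

### An exact expression for the coupling

Shift the singlets so that their vacuum values vanish. The vacuum is then $vn$, where $n$ is a unit vector in the doublet space, and $\kappa_V=h\cdot n$. Decompose
$$h=cn+k,\qquad k=d+u,\qquad |d|^2+|u|^2=s^2 .$$
Here $d\perp n$ is a doublet vector and $u$ is a singlet vector. Similarly, write $e=e_D+e_S$ for the doublet and singlet parts of $e$.

Gauge invariance makes $V$ even under a simultaneous sign change of all doublets. Consider its derivatives along the line $\tau n$, on which the vacuum is at $\tau=v$.

For a doublet vector $y$, the derivative $\partial_yV(\tau n)$ is odd in $\tau$ and vanishes at $\tau=v$. It therefore equals $\frac16Q(n,n,n,y)\,\tau(\tau^2-v^2)$, and
$$vT(n,n,y)=v^2Q(n,n,n,y)=3\mathcal M(n,y).\tag{12}$$
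In particular, $\mu(n)^2=L(n)\le\Lambda^2$.

The second derivative $\partial_y\partial_zV(\tau n)$ has degree at most two in $\tau$. It is odd if one vector is a doublet and the other a singlet, and even if they are of the same type. Hence
$$\begin{aligned}
&vT(n,y,z)=\mathcal M(y,z),\quad Q(n,n,y,z)=0&&\text{(different types)},\\
&T(n,y,z)=vQ(n,n,y,z)&&\text{(same type)}.
\end{aligned}\tag{13}$$

Now expand $g=c^2T(n,n,e)+2cT(n,k,e)+T(k,k,e)$. Equations (12) and (13) give
$$vT(n,n,e)=m^2\,n\cdot e+2\mathcal M(n,e_D),$$
$$vT(n,k,e)=\mathcal M(d,e_S)+\mathcal M(u,e_D)+v^2Q(n,n,k,e).$$
Orthogonality of $h$ and $e$ gives $c\,n\cdot e=-k\cdot e$ and $h\cdot e_D=-u\cdot e$. The eigenvalue equations for $h$ and $e$ then give
$$\mathcal M(cn+u,e_D)=\mathcal M(h-d,e_D)=-m_h^2\,u\cdot e-m^2\,d\cdot e+\mathcal M(d,e_S).$$
Finally, (13) gives $\mathcal M(d,e_S)=vT(n,d,e)-v^2Q(n,n,d,e)$. Collecting terms,
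$$\begin{aligned}
vg={}&4c\,vT(n,d,e)-c\,\big[(m^2+2m_h^2)u+3m^2d\big]\cdot e\\
&+2c\,v^2Q(n,n,u-d,e)+vT(k,k,e).
\end{aligned}\tag{14}$$

### Bounds at finite mixing

For $s\le\frac12$ one has $\mu(k)^2=c^2\mu(n)^2+(1-2c^2)m_h^2\le\Lambda^2$. The four terms in (14) are bounded in modulus as follows:

1. by $4\Lambda\mu(d)+4\sqrt2\,\Lambda(\Lambda+m)s$, from (9);
2. by $3m^2s$, since $u\perp d$;
3. by $6\Lambda^2s$, from Banach's theorem;
4. by $\Lambda ms^2+2\Lambda^2s$, from (8).

Therefore
$$v|g|\le4\Lambda\,\mu(d)+(3m^2+7\Lambda m+14\Lambda^2)\,s.\tag{15}$$

It remains to bound $\mu(d)$. Assume $d\ne0$, and set $\hat d=d/|d|$ and $x(\varphi)=n\cos\varphi+\hat d\sin\varphi$. The eigenvalue equation $\mathcal M(h,d)=m_h^2|d|^2$ reads
$$\mu(d)^2=m_h^2|d|^2-|d|\,\mathcal M(cn+u,\hat d).\tag{16}$$

By (12), the derivative of $L(x(\varphi))$ at $\varphi=0$ is $4\mathcal M(n,\hat d)$. The Bernstein–Szegő inequality thus gives $|\mathcal M(n,\hat d)|\le\Lambda^2/2$. From (13), (9) and $\mu(u)\le\mu(k)+\mu(d)$,
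$$|\mathcal M(u,\hat d)|\le\Lambda\big[\Lambda+\mu(d)\big]+\sqrt2\,\Lambda|u|\,\big[\Lambda+\mu(\hat d)\big].$$
Insert both estimates in (16), and use $m_h\le\Lambda/2$ and $|u||d|\le s^2/2$. This gives
$$\mu(d)^2\le\tfrac32\Lambda^2|d|+\tfrac52s\Lambda\,\mu(d)+s^2\Lambda^2,$$
and hence
$$\mu(d)\le\Lambda\Big(\sqrt{3|d|/2}+3s\Big).\tag{17}$$
Equations (15) and (17) prove (4).

For (5), expanding $n$ in mass eigenstates gives $L(n)=\mu(n)^2\le m_h^2+s^2\bar M^2$. Along the unit circle from $n$ to $h$, the Bernstein–Szegő inequality gives $|(\sqrt L)'|\le2\Lambda$. So $\sqrt{L(h)}\le\mu(n)+2\theta\Lambda$, and (11) yields (5). This proves (b).

### The sharp coefficient

By (15), part (c) follows from
$$\mu(d)^2\le s\,m_h\sqrt{\Lambda^2-m_h^2}+O(s^{5/4}).\tag{18}$$
The difficulty is that very heavy singlets can shift the effective doublet quartic couplings by amounts of order one, even at small $s$. I therefore subtract their exchange before applying the Bernstein–Szegő inequality.

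If $|d|\le s^{5/4}$, then (18) follows from (17). Otherwise (17) gives $\mu(\hat d)=O(s^{-5/8})$. Write $L$ for $L(x(\varphi))$, and define $P(\varphi)=vT(x,x,u)$. By (8),
$$|P|\le\sqrt L\,\mu(u)+\epsilon,\qquad\epsilon=2\Lambda s\big[\Lambda+\mu(\hat d)\big]=O(s^{3/8}).$$
Set
$$\eta=\Lambda s^{1/4},\qquad N=\mu(u)^2+\eta^2,\qquad\delta=\epsilon^2/\eta^2=O(s^{1/4}).$$
The Cauchy–Schwarz inequality gives $P^2\le N(L+\delta)$. Hence
$$f=L-P^2/N$$
is a trigonometric polynomial of degree at most four, with $-\delta\le f\le\Lambda^2$.

By (13), $P(0)=\mathcal M(n,u)$ and $P'(0)=2\mathcal M(u,\hat d)$. With $w=-\mathcal M(n,u)/N$, this gives
$$f(0)=\min_\tau\big[\mu(n+\tau u)^2+\tau^2\eta^2\big],\qquad f'(0)=4\mathcal M(n+wu,\hat d).$$
Choosing $\tau=1/c$ and using (17),
$$f(0)\le\frac{\mu(h-d)^2+\eta^2}{c^2}\le\frac{m_h^2+\mu(d)^2+\eta^2}{c^2}=m_h^2+O(s^{1/2}).$$
The function $(f+\delta)(\Lambda^2-f)$ increases for $f<(\Lambda^2-\delta)/2$. For small $s$ this range contains the bound just obtained, because $\Lambda\ge2m_h$. The Bernstein–Szegő inequality now gives
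$$|\mathcal M(n+wu,\hat d)|\le m_h\sqrt{\Lambda^2-m_h^2}+O(s^{1/4}).\tag{19}$$

To use (19) in (16), write
$$\mathcal M(cn+u,\hat d)=c\,\mathcal M(n+wu,\hat d)+(1-cw)\,\mathcal M(u,\hat d).$$
The eigenvalue equation for $h$ gives
$$(1-cw)N=m_h^2|u|^2-\mathcal M(u,d)+\eta^2.$$
Since $P$ has degree at most two, $|\mathcal M(u,\hat d)|\le\max|P|\le\sqrt{N(\Lambda^2+\delta)}$. Using $\sqrt N\ge\eta$,
$$\big|(1-cw)\mathcal M(u,\hat d)\big|\le\frac{m_h^2s^2+\eta^2}{\eta}\sqrt{\Lambda^2+\delta}+s(\Lambda^2+\delta)=O(s^{1/4}).$$
Together with (16) and (19), this proves (18), and hence (c).

The derivation also shows when the square-root behaviour can occur. With one doublet, $d=0$. Without singlets, $T(n,d,e)=vQ(n,n,d,e)$ is of order $s$. With a bounded spectrum, $\mu(d)\le s\bar M$. In each of these cases $g=O(s)$. One therefore needs a singlet together with an additional doublet that becomes heavy as $s\to0$.

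## 5. A benchmark scenario with maximal rates

### The model

Take three doublets and one real singlet $S$. Write the doublets as real four-vectors $\phi_i$, with $\phi_i\cdot\phi_j=2\,{\rm Re}\,\Phi_i^\dagger\Phi_j$, and let
$$V=\tfrac12F^2+\tfrac12|M\phi_2+\rho S\phi_1|^2+\tfrac12|m_3\phi_3+\nu S\phi_1|^2+\tfrac12m_0^2S^2,\tag{20}$$
$$F=\tfrac\rho2\,(q-v^2\sin\gamma)+\ell S,\qquad q=\sin\gamma\,(\phi_1^2-\phi_2^2-S^2)+2\cos\gamma\;\phi_1\cdot\phi_2 .$$
The doublet $\phi_1$ has the SM Yukawa couplings, $\phi_2$ has none, and $\phi_3$ has only a top Yukawa coupling, $\zeta$ times the SM one. I take $\rho v>m_h$ and $m_3>m$.

The potential is non-negative. It vanishes at $|\phi_1|=v$ with all other fields zero, so this vacuum is a global minimum.

By the Cauchy–Schwarz inequality, $q^2\le(\phi_1^2-\phi_2^2-S^2)^2+4\phi_1^2\phi_2^2$. Therefore
$$8V_4=\rho^2(q^2+4\phi_1^2S^2)+4\nu^2\phi_1^2S^2\le(\rho^2+\nu^2)|x|^4,$$
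and perturbativity holds with $\Lambda^2=(\rho^2+\nu^2)v^2$.

### Spectrum and couplings

The charged and CP-odd states have masses $M$ and $m_3$. In the CP-even basis $(\phi_1,\phi_2,\phi_3,S)$, the mass matrix is $J^TJ$, with
$$J=\begin{pmatrix}\rho v\sin\gamma&\rho v\cos\gamma&0&\ell\\0&M&0&\rho v\\0&0&m_3&\nu v\\0&0&0&m_0\end{pmatrix}.$$
The vector $h=(c,-s,0,0)$ is an eigenvector with eigenvalue $m_h^2$ if
$$\rho^2v^2\sin\gamma\,\sin(\gamma-\theta)=c\,m_h^2,\qquad M^2=m_h^2(1+\cot\gamma\cot\theta),\qquad\ell=\frac{Ms}{\sin(\gamma-\theta)}.\tag{21}$$
The first equation has a solution with $\theta<\gamma<\pi/2$, since $\rho v>m_h$. For small $s$ one has $M>m$. All couplings of $h$ to gauge bosons and fermions are $c$ times their SM values.

Let $h_\perp=(s,c,0,0)$. Its diagonal mass-matrix entry is $M_\perp^2=M^2+\rho^2v^2-m_h^2$. Consider the lowest eigenvalue on the space orthogonal to $h$. It vanishes at $m_0=0$, and tends to $\min(M_\perp^2,m_3^2)$ as $m_0\to\infty$. I can therefore choose $m_0$ so that it equals $m^2$. By interlacing, the other two eigenvalues are larger. The eigenvector is
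$$e=\frac{(-t_2s,\,-t_2c,\,-t_3,\,1)}{\sqrt{1+t_2^2+t_3^2}},\qquad t_2=\frac{\rho vM\sin\gamma}{(M_\perp^2-m^2)\sin(\gamma-\theta)},\qquad t_3=\frac{\nu vm_3}{m_3^2-m^2}.$$

Since (20) is already a sum of squares, (10) applies directly. With $a=(1+t_2^2+t_3^2)^{-1/2}$,
$$Jh=\big(\rho v\sin(\gamma-\theta),\,-Ms,\,0,\,0\big),\qquad K(h,h)=\big(\rho\sin(\gamma-2\theta),\,0,\,0,\,0\big),$$
$$K(h,e)=a\,\big(-\rho t_2\cos(\gamma-2\theta),\,\rho c,\,\nu c,\,0\big).$$
The first row of $J^TJe=m^2e$ gives $(Je)_1=-am^2t_2s/(\rho v\sin\gamma)$. Hence, exactly,
$$g=-a\left[2\rho Msc+2\rho^2vt_2\sin(\gamma-\theta)\cos(\gamma-2\theta)+\frac{m^2st_2\sin(\gamma-2\theta)}{v\sin\gamma}\right],\tag{22}$$
$$\kappa_t^H=-a\,(st_2+\zeta t_3),\qquad\kappa_V^H=-a\,st_2 .$$

### The limit of small mixing

As $s\to0$, (21) gives
$$\rho v\sin\gamma\to m_h,\qquad sM^2\to m_h\sqrt{\rho^2v^2-m_h^2},\qquad t_2\simeq\rho v/M.$$
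The first two terms in the bracket of (22) are each asymptotic to $2\rho Ms$. The third is $O(s^{3/2})$. Thus
$$\frac{v^2g^2}{s}\to\frac{16\,\rho^2v^2\,m_h\sqrt{\rho^2v^2-m_h^2}}{1+t_3^2}.\tag{23}$$
At $\nu=0$ the right-hand side equals $C$. Two doublets and one singlet therefore already saturate (6).

For the rate, fix $\nu,\zeta>0$. Then $\kappa_t^H$ has a non-zero limit, while the widths into $hh$, gauge bosons and light fermions vanish with $s$. Decays into the other new scalars are closed. The $t\bar t$ channel dominates the total width, so (1) becomes an asymptotic equality.

Now let $\nu\to0$ at fixed $\rho^2+\nu^2=\Lambda^2/v^2$. This shows that $\liminf Y_{\max}/s$ is at least the right-hand side of (7). Equations (1) and (6) give the opposite inequality for the $\limsup$. This proves (d).

### Full unitarity and a numerical example

One may instead impose the complete high-energy unitarity condition. It requires the operator $\frac12Q$, acting on symmetric two-index tensors, to have norm at most $8\pi$.

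The term $\rho^2q^2/8$ contributes $\frac{\rho^2}{2}\big(|q\rangle\langle q|+2\,q\otimes q\big)$, where $q$ now denotes the matrix of the quadratic form. Its non-zero eigenvalues are $\pm1$, four times each, and $-\sin\gamma$. This contribution therefore has norm at most $11\rho^2/2$. The term $\frac12(\rho^2+\nu^2)\phi_1^2S^2$ has norm $2(\rho^2+\nu^2)$. Full unitarity thus holds if
$$\tfrac{15}2\rho^2+2\nu^2\le8\pi.\tag{24}$$

Under full unitarity the maximal rate is consequently still linear in $s$. Its coefficient lies between the values of (7) at $\Lambda=450$ GeV and at $\Lambda=1007$ GeV, which differ by less than a factor of 12.

As an example, take
$$s=0.01,\quad m=500\ {\rm GeV},\quad m_3=700\ {\rm GeV},\quad\rho^2=3,\quad\nu=0.4,\quad\zeta=0.25,$$
which satisfies (24). I use $v=246$ GeV, $m_h=125$ GeV, $m_t=172.5$ GeV and tree-level two-body widths. The formulae above give:

| $\sin\gamma$ | $M$ | $t_2$ | $t_3$ | $g$ | $\kappa_t^H$ | ${\rm BR}(H\to hh)$ | $Y$ |
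|---|---|---|---|---|---|---|---|
| 0.298 | 2.24 TeV | 0.200 | 0.287 | −152 GeV | −0.070 | 0.88 | $4.3\times10^{-3}$ |

This rate is 43 times the ceiling (2) of every singlet extension with the same Higgs couplings. With $\sigma_{\rm SM}\simeq4.5$ pb at 13 TeV [16], it corresponds to about 19 fb, although $1-\kappa_V=5\times10^{-5}$ at tree level. The Higgs self-coupling responds more strongly. Equation (10) gives $\kappa_\lambda=c\sin(\gamma-2\theta)/\sin\gamma\simeq0.94$.

## 6. Discussion and outlook

I have bounded resonant di-Higgs production in all stable, perturbative doublet–singlet sectors, including the scalar sectors considered in [2], and determined the exact maximum at small mixing. It scales as $(1-\kappa_V)^{1/2}$. Tightening the limit on $1-\kappa_V$ by a factor of 100 lowers the singlet ceiling by a factor of 100, but the general ceiling only by a factor of 10.

In effective field theory language, integrating out $\phi_2$ in (20) generates the operator $S(\Phi^\dagger\Phi)^2$ of [9, 10]. Its coefficient is of order $1/M$, while the mixing is of order $v^2/M^2$. The theorem shows that no tree-level doublet–singlet completion can separate the two further. Asymptotically, a coupling $g$ requires $s\ge v^2g^2/C$.

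The results have several limitations.

* The bounds (3)–(5) hold at finite mixing, but I do not claim that they are tight. For $b=8\pi/3$, (3) gives $Y<3.8$ for all $m\ge2$ TeV, and (5) gives $Y<1$ for $m=1$ TeV, $s=0.05$ and $\bar M=3$ TeV. At present values of $s$, direct searches are more restrictive below 1 TeV.
* The angle $\theta$ is a tree-level quantity. At very small $s$, loop corrections to the Higgs couplings can exceed $s^2/2$. Interference with the continuum [17] is also not included.
* The benchmark tunes $\ell$ to remove the mixing of $h$ with $S$. I have not confronted it with direct searches or flavour data.
* The potential (20) lacks the discrete symmetries of the N2HDM. The upper bounds apply to that model, but it need not saturate them.

The exact coefficient under full unitarity, and the exact maximum at finite $s$, remain open.
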